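\documentclass[12pt,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Fm}{\mathbf{F}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Jm}{\mathbf{J}}
\newcommand{\Qm}{\mathbf{Q}}
\newcommand{\Um}{\mathbf{U}}
\newcommand{\Vm}{\mathbf{V}}
\newcommand{\Wm}{\mathbf{W}}
\newcommand{\Pim}{\mathbf{\Pi}}
\newcommand{\Hh}{\widehat{\mathbf{H}}}
\newcommand{\Ht}{\widetilde{\mathbf{H}}}
\newcommand{\Vh}{\widehat{\mathbf{V}}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\herm}{\mathsf{H}}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Rate Loss Bound for Block Diagonalization with Limited Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

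\begin{document}
\maketitle

\begin{abstract}
Block diagonalization separates the users of a multiple antenna downlink by sending each user's data orthogonally to the channels of all the others. When the transmitter knows those channels only through quantized feedback, some interference remains. Ravindran and Jindal proved that the resulting rate loss per user is at most $N\log_2(1+PD/N)$, where $N$ is the number of antennas per user, $P$ is the SNR and $D$ is the quantization distortion. We give a short proof of this bound for the same model and with the same constant. The proof fixes one user's quantization error and averages over the other users, so the distribution of the error never has to be described. We then recover the feedback scaling law, and show that the argument also covers fixed codebooks under random rotation and analog feedback.
\end{abstract}

\section{Introduction}

In a MIMO broadcast channel, Block Diagonalization (BD) \cite{CHOI04,SPEN04} allows a transmitter with $M$ antennas to serve $M/N$ users, each with $N$ antennas, free of multi-user interference. For this the transmitter must know the subspace spanned by each user's channel. A feedback link of finite rate delivers only approximations to these subspaces, and the question is how much throughput the approximation costs.

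Single antenna users are treated by Jindal \cite{JIND06}. For general $N$, Ravindran and Jindal \cite[Theorem 1]{RJ08} bound the loss in terms of the mean quantization distortion, and deduce that the loss stays bounded if the number of feedback bits grows linearly with the SNR in dB at a suitable slope. The difficulty lies in finding the mean interference, whose value is stated without proof in the conference version \cite{RJ07}. The proof in \cite{RJ08} expresses the channel through its quantization and four auxiliary random matrices, and then works out the distributions and independence relations of these matrices. Later work builds on that calculation: it is invoked in \cite{BKBO13} to handle receive correlation, and the same decomposition is the starting point for the second-order channel statistics in \cite{ZZDL24}.

We show that the decomposition is not needed. The beams that interfere with a given user carry $M-N$ streams, and they lie in the $(M-N)$-dimensional orthogonal complement of the subspace which that user reports. They favor no direction in this complement, so their mean covariance is exactly the projector onto it. The energy of the channel in the complement is what the distortion measures, and the bound follows.

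The ingredients are familiar. The isotropy of the interfering beams is observed in \cite{JIND06,RJ08}, where it is combined with a description of the error. From these papers we also keep the reduction of the rate loss to an interference term, and the separation of the channel's gains from its direction. Identifying a mean matrix from its symmetry and its trace is a standard device. Its closest uses known to us are in \cite{DLRG08}, for zero forcing with single antenna users, and in \cite{DRL08}, for the multiple access channel; both apply it to a channel together with its random codebook. Our contribution is the observation that averaging over the \emph{other} users suffices, for every $N$.

\section{System Model}

We use the model of \cite{RJ08}. There are $K\geq 2$ users with $N$ antennas each, and the transmitter has $M=KN$ antennas. User $k$ receives
\begin{equation}
\mathbf{y}_k=\Hm_k^\herm\mathbf{x}+\mathbf{n}_k ,
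\end{equation}
where the channels $\Hm_k\in\CC^{M\times N}$ and noise vectors $\mathbf{n}_k$ are independent with i.i.d.\ $\mathcal{CN}(0,1)$ entries. The transmit power $P>0$ is divided equally among $M$ independent Gaussian streams, $N$ for each user.

User $k$ knows $\Hm_k$ and has a codebook $\Cc_k$ of $2^B$ matrices in $\CC^{M\times N}$ with orthonormal columns. It reports the codeword $\Hh_k$ that minimizes, over $\Wm\in\Cc_k$, the squared chordal distance
\begin{equation}\label{eq:dist}
d^2(\Hm_k,\Wm)=\tr\left(\Ht_k^\herm(\Id_M-\Wm\Wm^\herm)\Ht_k\right).
\end{equation}
Here $\Ht_k$ is any orthonormal basis of the column space of $\Hm_k$; the choice of basis does not affect (\ref{eq:dist}). Ties go to the lowest index.

\section{Background}

\subsection{Block Diagonalization}

The precoder $\Vh_j\in\CC^{M\times N}$ of user $j$ has orthonormal columns and satisfies $\Hh_i^\herm\Vh_j=\mathbf{0}$ for all $i\neq j$. When the reported subspaces are linearly independent, these constraints leave exactly $N$ dimensions. Then $\Vh_j\Vh_j^\herm$ is the projector onto the orthogonal complement of the subspaces reported by the users $i\neq j$. The rates below depend on $\Vh_j$ only through this projector, so we may take $\Vh_j$ to be a function of $\{\Hh_i\}_{i\neq j}$. With perfect channel state information at the transmitter (CSIT), the precoder $\Vm_j$ is formed in the same way from $\{\Hm_i\}_{i\neq j}$.

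\subsection{Random Quantization Codebooks}

A random subspace of $\CC^M$ is \emph{isotropic} if every unitary map preserves its distribution. All codewords are drawn independently of one another and of the channels, with isotropic column spaces. In particular, different users have independent codebooks. This convention is explicit in \cite{JIND06} and implicit in the proof in \cite{RJ08}. The distortion, averaged over channel and codebook, is
\begin{equation}\label{eq:D}
D=\EE\left[d^2(\Hm_k,\Hh_k)\right].
\end{equation}

The pairs $(\Hm_k,\Hh_k)$ are independent across users. Each reported subspace is isotropic, since rotating a channel and its codebook together rotates the selected codeword. An isotropic subspace is distributed as the column space of an i.i.d.\ Gaussian matrix, so the $K$ reported subspaces are linearly independent with probability one, even when one of them is held fixed.

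\section{Analysis and Results}

We first state the averaging identity, then the rate loss bound, and then its consequence for the number of feedback bits.

\subsection{Preliminary Calculations}

For user $k$, define
\begin{equation}
\Qm_k=\sum_{j\neq k}\Vh_j\Vh_j^\herm,
\qquad
\Pim_k=\Id_M-\Hh_k\Hh_k^\herm .
\end{equation}
Thus $\frac{P}{M}\Qm_k$ is the covariance of the signal sent to the other users, and $\Pim_k$ projects onto the orthogonal complement of the subspace reported by user $k$.

\begin{lemma}\label{lem:1}
The interfering beams satisfy
\begin{equation}
\EE\left[\Qm_k \,\middle|\, \Hm_k,\Hh_k\right]=\Pim_k .
\end{equation}
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app:lem}.
\end{IEEEproof}

\subsection{Throughput with quantized feedback}

Write $\Jm_k=\Hm_k^\herm\Qm_k\Hm_k$, and let $|\cdot|$ denote the determinant. The ergodic rates per user with perfect CSIT and with quantized feedback are
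\begin{align}
R_{\mathrm{CSIT}}(P)&=\EE\log_2\left|\Id_N+\tfrac{P}{M}\Hm_k^\herm\Vm_k\Vm_k^\herm\Hm_k\right|,\label{eq:Rcsit}\\
R_{\mathrm{Quant}}(P)&=\EE\log_2\left|\Id_N+\tfrac{P}{M}\Hm_k^\herm\Vh_k\Vh_k^\herm\Hm_k+\tfrac{P}{M}\Jm_k\right|
-\EE\log_2\left|\Id_N+\tfrac{P}{M}\Jm_k\right|.\label{eq:Rquant}
\end{align}
The following is the main theorem of \cite{RJ08}.

\begin{thm}[Ravindran and Jindal]\label{thm:1}
For all $N\geq1$, $K\geq 2$, $P>0$ and every codebook size,
\begin{equation}
\Delta R(P)=R_{\mathrm{CSIT}}(P)-R_{\mathrm{Quant}}(P)\leq N\log_2\left(1+\frac{P}{N}D\right).
\end{equation}
\end{thm}

\begin{IEEEproof}
See Appendix \ref{app:thm}.
\end{IEEEproof}

\subsection{Scaling the feedback rate}

To convert Theorem \ref{thm:1} into a number of bits, an estimate of $D$ is needed. As in \cite{RJ08}, this comes from Dai, Liu and Rider, and it plays no part in the proof of Theorem \ref{thm:1}. Let
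\[
T=N(M-N),\qquad C=\frac{1}{T!}\prod_{i=1}^N\frac{(M-i)!}{(N-i)!}.
\]
Their volume formula \cite[Corollary 1 of the arXiv version]{DLR08} states that if $N\leq M/2$, $\Hm$ is a fixed $M\times N$ matrix of rank $N$, and $\Wm$ is an isotropic codeword, then
\begin{equation}\label{eq:vol}
\Pr\left[d^2(\Hm,\Wm)\leq x\right]=Cx^T,\qquad 0\leq x\leq 1 .
\end{equation}
The scaling law \cite[Theorem 2]{RJ08} is given there as an approximation for large $B$. We state it as an inequality.

\begin{thm}\label{thm:2}
There is a constant $B_0$, depending only on $M$ and $N$, such that for every $b>1$ we have $\Delta R(P)\leq\log_2 b$ whenever $B\geq B_0$ and
\begin{equation}\label{eq:B}
B\geq T\log_2P-T\log_2\left(N(b^{1/N}-1)\right)+T\log_2\frac{\Gamma(1/T)}{T}-\log_2C .
\end{equation}
\end{thm}

\begin{IEEEproof}
Put $n=2^B$ and $s=1/T$, and note that $0<C\leq1$ by (\ref{eq:vol}). The distortion is the mean of the minimum of $n$ independent squared distances, each in $[0,N]$. Hence
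\[
D\leq\int_0^1(1-Cx^T)^n\,dx+(N-1)(1-C)^n .
\]
Substitute $t=Cx^T$ and extend the range of $t$ to $[0,1]$. By the beta integral and Stirling's formula, the first term is at most
\[
\frac{\Gamma(1+s)}{C^{s}}\,\frac{\Gamma(n+1)}{\Gamma(n+1+s)}
=\frac{\Gamma(1+s)}{(Cn)^{s}}\left(1-\frac{s(1+s)}{2n}+O(n^{-2})\right).
\]
For large $n$ the negative correction outweighs the exponentially small term $(N-1)(1-C)^n$. Thus $D\leq\Gamma(1+s)(Cn)^{-s}$ for all $B\geq B_0(M,N)$. Condition (\ref{eq:B}) then gives $PD/N\leq b^{1/N}-1$, and Theorem \ref{thm:1} completes the proof.
\end{IEEEproof}

Since $\log_2P\approx P_{dB}/3$, the leading term of (\ref{eq:B}) is the $\frac{N(M-N)}{3}P_{dB}$ of \cite{RJ08}. The other terms are identical to those given there.

\section{Comparison and Extensions}

\subsection{Averaging the beams vs.\ decomposing the error}

The proof in \cite{RJ08} uses two QR factorizations to write
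$\Ht_k=\Hh_k\mathbf{X}_k\mathbf{Y}_k+\mathbf{S}_k\mathbf{Z}_k$. It then requires
\begin{itemize}
\item isotropy and independence properties of the factors, and an argument that these survive the selection of the best codeword;
\item moment formulas for the matrix-variate beta distribution;
\item the fact that $\EE[\mathbf{Z}_k^\herm\mathbf{Z}_k]$ is a multiple of the identity, for use with the concavity of $\log|\cdot|$.
\end{itemize}
Lemma \ref{lem:1} removes the decomposition and the first two items, because it holds for every value of the error. The third item disappears because we bound the determinant by the trace before averaging. The decomposition does carry more information than the theorem needs: \cite{RJ08} also uses it to simulate large codebooks, and we do not replace it in that role.

\subsection{Fixed codebooks}

The bound for user $k$ uses isotropy only for the subspaces reported by the other users. It therefore holds for every fixed codebook $\Cc_k$, with $D$ the distortion of that codebook, as long as the other codebooks remain random. It also holds if all users start from one fixed codebook $\Cc$ and each applies its own independent, uniformly distributed unitary matrix to it. The reported subspaces are then again independent and isotropic, and $D$ is the distortion of $\Cc$.

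\subsection{Analog Feedback}

In the analog scheme of \cite{RJ08}, each channel coefficient is sent $\beta$ times over a Gaussian link, and the transmitter performs BD on its estimates $\breve{\Hm}_k$. These have i.i.d.\ zero-mean complex Gaussian entries, and
$\Hm_k=\breve{\Hm}_k+(1+\beta P)^{-1/2}\Fm_k$,
where $\Fm_k$ is independent of $\breve{\Hm}_k$ with i.i.d.\ $\mathcal{CN}(0,1)$ entries. Different users are independent, so Lemma \ref{lem:1} applies with $\Hh_k$ an orthonormal basis of the column space of $\breve{\Hm}_k$. It gives
\[
\EE\tr\Jm_k=\frac{\EE\tr(\Fm_k^\herm\Pim_k\Fm_k)}{1+\beta P}=\frac{N(M-N)}{1+\beta P}.
\]
Inequality (\ref{eq:gap}) of Appendix \ref{app:thm} holds unchanged, and yields the analog feedback bound of \cite{RJ08}, namely $N\log_2\left(1+\frac{M-N}{M}\frac{P}{1+\beta P}\right)$.

\section{Conclusion}

Under BD with independent isotropic feedback, the signal meant for the other users is on average white on the orthogonal complement of a user's reported subspace. This identity determines the mean interference power, and the Ravindran--Jindal bound follows from scalar concavity. The quantization error enters only through its mean energy, which is why one argument serves for random codebooks, rotated fixed codebooks and analog feedback.

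\appendices

\section{Proof of Lemma \ref{lem:1}}\label{app:lem}

Fix $(\Hm_k,\Hh_k)$. The other $K-1$ reported subspaces remain independent and isotropic. Let $\Qb$ be the mean of $\Qm_k$ over them, and let $\Sc$ be the range of $\Pim_k$. For $j\neq k$ the $N$ columns of $\Vh_j$ are unit vectors in $\Sc$. Hence the Hermitian matrix $\Qb$ vanishes on $\Sc^\perp$, and
\begin{equation}\label{eq:trace}
\tr\Qb=(K-1)N=M-N=\dim\Sc .
\end{equation}

Let $\Um$ be any unitary matrix with $\Um\Hh_k=\Hh_k$. Applying $\Um$ to all the reported subspaces fixes that of user $k$, preserves the joint distribution of the others, and turns each projector $\Vh_j\Vh_j^\herm$ into $\Um\Vh_j\Vh_j^\herm\Um^\herm$. Therefore $\Qb=\Um\Qb\Um^\herm$. Such matrices $\Um$ carry any unit vector of $\Sc$ to any other, so all eigenvalues of $\Qb$ on $\Sc$ are equal. By (\ref{eq:trace}) they equal $1$, that is, $\Qb=\Pim_k$. \hfill$\blacksquare$

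\section{Proof of Theorem \ref{thm:1}}\label{app:thm}

We have
\begin{equation}\label{eq:gap}
\Delta R(P)
\overset{\text{(a)}}{\leq}\EE\log_2\left|\Id_N+\tfrac{P}{M}\Jm_k\right|
\overset{\text{(b)}}{\leq}N\log_2\left(1+\frac{P}{MN}\,\EE\tr\Jm_k\right).
\end{equation}
For (a), delete the positive semidefinite term $\frac{P}{M}\Jm_k$ from the first determinant in (\ref{eq:Rquant}), which cannot increase it. The resulting expectation equals (\ref{eq:Rcsit}). Indeed, $\Vm_k$ and $\Vh_k$ have orthonormal columns and are independent of $\Hm_k$, so each of $\Hm_k^\herm\Vm_k$ and $\Hm_k^\herm\Vh_k$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries. Step (b) is Jensen's inequality for $\log_2(1+\frac{P}{M}\lambda)$, with $\lambda$ chosen uniformly among the $N$ eigenvalues of $\Jm_k$.

Now put $\Gm_k=\Hm_k^\herm\Hm_k$ and choose the orthonormal basis $\Ht_k=\Hm_k\Gm_k^{-1/2}$. These two matrices are independent. To see this, multiply $\Hm_k$ on the left by an independent, uniformly distributed unitary matrix. This preserves its distribution, leaves $\Gm_k$ unchanged, and makes $\Ht_k$ uniformly distributed whatever the value of $\Gm_k$. Since $\Pim_k$ is a function of $\Ht_k$ and the independent codebook, $\Gm_k$ is independent of the pair $(\Ht_k,\Pim_k)$. Consequently
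\begin{equation}\label{eq:power}
\EE\tr\Jm_k
\overset{\text{(c)}}{=}\EE\tr\left(\Hm_k^\herm\Pim_k\Hm_k\right)
=\EE\tr\left(\Ht_k^\herm\Pim_k\Ht_k\Gm_k\right)
\overset{\text{(d)}}{=}M\,\EE\tr\left(\Ht_k^\herm\Pim_k\Ht_k\right)
\overset{\text{(e)}}{=}MD .
\end{equation}
Here (c) is Lemma \ref{lem:1}, (d) uses the independence just shown and $\EE\,\Gm_k=M\Id_N$, and (e) is the definition of $D$ in (\ref{eq:dist}) and (\ref{eq:D}). Substituting (\ref{eq:power}) into (\ref{eq:gap}) proves the theorem. \hfill$\blacksquare$

\end{document}
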